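# CRAMÉR EXPANSIONS AND A MODERATE DEVIATION CRITERION FOR PARTICLE FILTERING

Claude

*Autonomous unpublished manuscript*

A particle filter approximates the conditional law of a hidden Markov chain by the empirical measure of $N$ interacting particles. Douc, Guillin and Najim proved a moderate deviation principle for its error, at a fixed time and for bounded test functions. Under the same assumption, we obtain the full Cramér expansion of the tail probabilities, with relative error $O((1+x)/\sqrt N)$ for $0\le x\le c\sqrt N$. For stable models the expansion is uniform in time. For square integrable test functions, we give a necessary and sufficient condition for the moderate deviation principle in terms of a Poisson branching process.

## 1. Introduction.

*The state space model.* Let $(X_t)_{t\ge0}$ be a Markov chain in $\mathbb R^d$ with initial law $\eta_0$ and transition densities $a_t$ with respect to a measure $\mu$. Given this chain, the observations $(Y_t)_{t\ge1}$ are independent and $Y_t$ has density $g_t(X_t,\cdot)$. The observed values $(y_t)$ are fixed throughout. Set

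$$L_tf(x)=\int a_t(x,u)g_t(u,y_t)f(u)\,\mu(du),\qquad \Phi_t(m)=\frac{mL_t}{m(L_t1)}.$$

The filter $\eta_t$, that is, the law of $X_t$ given $y_1,\dots,y_t$, satisfies $\eta_t=\Phi_t(\eta_{t-1})$.

*Particle filtering.* Draw $x_{1,0},\dots,x_{N,0}$ independently from $\eta_0$. Given the generations up to time $t-1$, draw $x_{1,t},\dots,x_{N,t}$ independently from $\Phi_t(\eta^N_{t-1})$, where $\eta^N_t=\frac1N\sum_i\delta_{x_{i,t}}$. For a sequence $b_N\to\infty$ with $b_N/\sqrt N\to0$, put

$$M^t_N(\psi)=\frac1{b_N\sqrt N}\sum_{i=1}^N\big(\psi(x_{i,t})-\eta_t\psi\big),\qquad \mathbf M^T_N=\big(M^0_N(\psi_0),\dots,M^T_N(\psi_T)\big).$$

Douc, Guillin and Najim ([11], Theorem 3.1) showed that $\mathbf M_N^T$ satisfies a moderate deviation principle (MDP) with speed $b_N^2$ when $T$ is fixed, the $\psi_t$ are bounded, and each $L_t1$ is positive and bounded. They also gave sufficient conditions for unbounded $\psi_T$, assuming bounds on $a_t(x,\cdot)$ that are uniform in $x$.

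*Links with Feynman–Kac particle systems.* The algorithm is a Feynman–Kac particle system with multinomial resampling, and our proofs use no special form of the positive kernels $L_t$. Del Moral and Guionnet proved large deviation principles [4], central limit theorems [5] and time-uniform convergence [6] for such systems. Del Moral, Hu and Wu [7] extended the MDP to general mean field models and to empirical processes, still at fixed times, for bounded functions and on the logarithmic scale. Del Moral and Tindel [9] proved a Berry–Esseen theorem at a fixed time, for potentials bounded away from zero. Over long horizons, upper bounds on deviation probabilities are given by Del Moral and Rio [8] and by Del Moral and Gerber [3]. We know of no earlier Cramér expansion for these systems, and of no necessary and sufficient condition for their MDP.

*The main results.* Let $\Psi(x)$ be the probability that a standard normal variable exceeds $x$. For bounded $\psi_t$, let

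$$S_N=\sum_{t=0}^T\sum_{i=1}^N\big(\psi_t(x_{i,t})-\eta_t\psi_t\big),$$

and suppose that the asymptotic variance $V$ of $S_N/\sqrt N$ is positive. Under the assumption of [11], Theorem 3.1 below gives

$$\frac{\mathbb P(S_N>x\sqrt{NV})}{\Psi(x)}=\exp\Big\{\frac{x^3}{\sqrt N}\,\mathcal L\Big(\frac x{\sqrt N}\Big)+O\Big(\frac{1+x}{\sqrt N}\Big)\Big\},\qquad 0\le x\le c\sqrt N,$$

where $\mathcal L$ is a convergent power series that does not depend on $N$. This is the analogue of Cramér's theorem [2] for independent variables. If the linearized filter is exponentially stable, the constants are uniform over $T\le e^{cN}$. Under the usual mixing condition they are uniform over all $T$ and all observation sequences.

The second result removes the boundedness of the test functions. Replace the particle system by a branching process with Poisson offspring, and let $\zeta_t(|\psi_t|)$ be the sum of $|\psi_t|$ over the descendants at time $t$ of one ancestor. For $\psi_t\in L^2(\eta_t)$ and monotone speeds, Theorem 4.1 states that the MDP holds *if and only if*

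$$b_N^{-2}\log\big(N\,\mathbb P(\zeta_t(|\psi_t|)>b_N\sqrt N)\big)\to-\infty,\qquad 0\le t\le T.$$

This can be much more restrictive than the condition for independent samples from $\eta_t$. In one model where the filter has Gaussian tails, the particle estimate of the filter mean satisfies the MDP with $b_N=N^\alpha$ exactly when $\alpha\le1/4$.

Section 2 contains the assumptions and a concentration bound. The expansion is proved in Section 3 and the criterion in Section 4. Section 5 gives examples.

## 2. Notation, assumptions and a concentration bound.

2.1. *Notation and assumptions.* Functions are measurable and $\|\cdot\|$ is the supremum norm. Test functions $\psi$ are real, while auxiliary functions may be complex. We write $\bar\eta_t^N=\eta_t^N-\eta_t$. The basic assumption is that of [11].

ASSUMPTION A-0. For every $t\ge1$, the function $L_t1$ is bounded and everywhere positive.

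Set $\kappa_t=\eta_{t-1}(L_t1)$, $Q_t=L_t/\kappa_t$ and $G_t=Q_t1$. Then $\eta_{t-1}Q_t=\eta_t$ and $\eta_{t-1}G_t=1$. Let $Q_{s,t}=Q_{s+1}\cdots Q_t$, with $Q_{t,t}$ the identity, and for $s<t$ put

$$D_{s,t}f=Q_{s,t}(f-\eta_tf),\qquad D_t=D_{t-1,t}.$$

The operators $D_{s,t}=D_{s+1}\cdots D_t$ describe the linearization of the filter recursion along $(\eta_t)$.

ASSUMPTION S-1. There are $K\ge2$ and $\lambda\in(0,1)$ such that, for $0\le s<t\le T$ and all bounded complex $f$,

$$\|G_t\|\le K,\qquad \|D_{s,t}f\|\le K\lambda^{t-s}\|f\|.$$

ASSUMPTION S-2. With the same $K$, we have $Q_{s,t}1\ge1/K$ for $0\le s<t\le T$.

REMARK 2.1. For a fixed $T$, Assumption S-1 follows from A-0: take $\lambda=1/2$ and $K$ large. It is a restriction only when the same constants are required for all $T$. Assumption S-2 is used only for horizons beyond $e^{cN}$.

Let $\mathbb B_t$ be the space of tuples $\boldsymbol\phi=(\phi_0,\dots,\phi_t)$ of bounded complex functions. Define

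$$\mathcal D_t\boldsymbol\phi=(\phi_0,\dots,\phi_{t-2},\phi_{t-1}+D_t\phi_t),\qquad \phi^\circ_s=\phi_s+\sum_{u=s+1}^tD_{s,u}\phi_u .$$

For $s<t$ we have $(\mathcal D_t\boldsymbol\phi)^\circ_s=\phi_s^\circ=\phi_s+D_{s+1}\phi^\circ_{s+1}$. With $\sigma_s^2(f)=\eta_s((f-\eta_sf)^2)$, the asymptotic variance is

$$\mathcal V_t(\boldsymbol\phi)=\sum_{s=0}^t\sigma_s^2(\phi_s^\circ)=\sigma_t^2(\phi_t)+\mathcal V_{t-1}(\mathcal D_t\boldsymbol\phi).\tag{2.1}$$

The covariance matrix $\mathbf V_T$ and the rate function of [11] are given by

$$\langle u,\mathbf V_Tu\rangle=\mathcal V_T(u_0\psi_0,\dots,u_T\psi_T),\qquad \mathbf I_T(x)=\sup_{u\in\mathbb R^{T+1}}\big\{\langle u,x\rangle-\tfrac12\langle u,\mathbf V_Tu\rangle\big\}.\tag{2.2}$$

Under S-1, put $q=\sqrt\lambda$ and give $\mathbb B_t$ the norm $\|\boldsymbol\phi\|_t=\sum_{s\le t}q^{s-t}\|\phi_s^\circ\|$. Then

$$\|\mathcal D_t\boldsymbol\phi\|_{t-1}\le q\|\boldsymbol\phi\|_t,\qquad \|\phi_t\|\le\|\boldsymbol\phi\|_t,\qquad \|\operatorname{Re}\boldsymbol\phi\|_t\le\|\boldsymbol\phi\|_t .\tag{2.3}$$

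The two expressions for $\phi_s^\circ$ also give

$$\frac1{1+K}\sum_{s\le t}\|\phi_s\|\le\|\boldsymbol\phi\|_t\le\frac K{1-q}\sum_{s\le t}q^{s-t}\|\phi_s\|.\tag{2.4}$$

Up to the end of Section 3.2, $c$ and $C$ denote positive constants that depend only on $(K,\lambda)$, unless stated otherwise.

2.2. *A concentration bound.* Bounds of the following kind are standard, and the telescoping argument used under S-2 is that of [6, 8].

LEMMA 2.1. *Assume A-0 and S-1. There is $c_*=c_*(K,\lambda)>0$ with the following property. If $T\le e^{c_*N}$, or if S-2 holds, then for $t\le T$, $0<r\le1$ and real $f$ with $\|f\|\le1$,*

$$\mathbb P(|\bar\eta^N_tf|>r)\le4e^{-c_*Nr^2}.$$

In either case we call the pair $(N,T)$ *admissible*.

PROOF. Let $\varepsilon_0=\bar\eta_0^N$ and $\varepsilon_s=\eta_s^N-\Phi_s(\eta^N_{s-1})$. We use the Orlicz norm $[Z]=\inf\{u>0:\mathbb Ee^{Z^2/u^2}\le2\}$. If $h$ is a real function determined by the generations before $s$, and $\|h\|\le H$ for a constant $H$, then Hoeffding's inequality gives $[\varepsilon_sh]\le H\sqrt{6/N}$.

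Put $\bar f=f-\eta_tf$. Iterating $\eta_s^Nh=\varepsilon_sh+\eta_{s-1}^N(Q_sh)/\eta^N_{s-1}(G_s)$ yields

$$\bar\eta_t^Nf=\sum_{s=0}^t\varepsilon_s(Q_{s,t}\bar f)\prod_{u=s}^{t-1}\frac1{\eta_u^N(G_{u+1})}.$$

Let $\Omega_t$ be the event that $\eta^N_u(G_{u+1})\ge q$ for all $u<t$. Then

$$[1_{\Omega_t}\bar\eta_t^Nf]\le K\sqrt{6/N}\sum_{s\le t}q^{t-s}\le C/\sqrt N.$$

Applied at time $u$ to $G_{u+1}/K$, this gives $\mathbb P(\Omega_u\setminus\Omega_{u+1})\le2e^{-cN}$. Hence $\mathbb P(|\bar\eta_t^Nf|>r)\le2e^{-cNr^2}+2Te^{-cN}$, which settles the first case.

Now assume S-2. Since $Q_{s,u+1}1-Q_{s,u}1=Q_{s,u}(G_{u+1}-1)$, we have $\|Q_{s,t}1\|\le C$. For a probability measure $m$, let $R_s(m)=m(Q_{s,t}\bar f)/m(Q_{s,t}1)$, so that $|R_s(m)|\le K^2\lambda^{t-s}$. Put $d_0=0$ and $d_s=R_s(\Phi_s(\eta^N_{s-1}))=R_{s-1}(\eta^N_{s-1})$. Then

$$\bar\eta_t^Nf=\sum_{s=0}^t\big(R_s(\eta_s^N)-d_s\big)=\sum_{s=0}^t\frac{\varepsilon_s(Q_{s,t}\bar f-d_sQ_{s,t}1)}{\eta_s^N(Q_{s,t}1)}.$$

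The term of index $s$ has Orlicz norm at most $C\lambda^{t-s}/\sqrt N$, and the second case follows. □

## 3. The Cramér expansion.

3.1. *The expansion.*

THEOREM 3.1. *Assume A-0 and S-1, and let $v>0$. There are positive constants $c,C,N_0$, depending only on $(K,\lambda,v)$, such that the following holds. Suppose that $\boldsymbol\psi=(\psi_0,\dots,\psi_T)$ satisfies*

$$\sum_{t=0}^Tq^{t-T}\|\psi_t\|\le1,\qquad V:=\mathcal V_T(\boldsymbol\psi)\ge v.\tag{3.1}$$

*Then there is a function $\mathcal L$, independent of $N$, holomorphic and bounded by $C$ on $\{|y|\le c\}$, such that*

$$\Big|\log\frac{\mathbb P(S_N>x\sqrt{NV})}{\Psi(x)}-\frac{x^3}{\sqrt N}\,\mathcal L\Big(\frac x{\sqrt N}\Big)\Big|\le C\,\frac{1+x}{\sqrt N}\tag{3.2}$$

*whenever $N\ge N_0$, $(N,T)$ is admissible and $0\le x\le c\sqrt N$.*

Lower tails are obtained from $-\boldsymbol\psi$. The theorem rests on an estimate for the complex Laplace transform

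$$Z^N_t(\boldsymbol\phi)=\mathbb E\exp\Big(N\sum_{s=0}^t\bar\eta_s^N\phi_s\Big).$$

THEOREM 3.2. *Assume A-0 and S-1. There are $\rho,M,N_0>0$, depending only on $(K,\lambda)$, with the following properties. For each $t\le T$ there is a holomorphic function $\Lambda_t$ on $\mathcal B_t=\{\|\boldsymbol\phi\|_t<\rho\}$, independent of $N$ and real at real $\boldsymbol\phi$, such that*

$$|\Lambda_t|\le M\rho^2,\qquad \Lambda_t(z\boldsymbol\phi)=\tfrac12z^2\mathcal V_t(\boldsymbol\phi)+O(z^3)\quad(z\to0).\tag{3.3}$$

*If $N\ge N_0$ and $(N,T)$ is admissible, then*

$$Z_t^N=e^{N\Lambda_t}\,\Theta_t^N\quad\text{with}\quad|\Theta^N_t-1|\le\tfrac12\ \text{ on }\mathcal B_t.\tag{3.4}$$

REMARK 3.1 (Fixed time). For fixed $T$, both theorems need only A-0, by Remark 2.1, and the first condition in (3.1) is a normalization. Theorem 3.2 gives

$$b_N^{-2}\log\mathbb E\exp\big(b_N^2\langle u,\mathbf M_N^T\rangle\big)=\tfrac12\langle u,\mathbf V_Tu\rangle+O\big(b_N/\sqrt N+b_N^{-2}\big).$$

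The MDP of [11], Theorem 3.1, follows by the Gärtner–Ellis theorem [10].

REMARK 3.2 (Other scales). By (3.2), the normal approximation has vanishing relative error for $x=o(N^{1/6})$. At the other end of the range, for small fixed $y>0$, the probability $\mathbb P(S_N>Ny\sqrt V)$ is within constant factors of $N^{-1/2}\exp\{-N(y^2/2-y^3\mathcal L(y))\}$. The proof also gives the Berry–Esseen bound $\sup_x|\mathbb P(S_N>x\sqrt{NV})-\Psi(x)|\le C/\sqrt N$; this is (3.12) with $y=0$.

REMARK 3.3 (Uniformity in time). The first condition in (3.1) covers $(0,\dots,0,\psi)$ with $\|\psi\|\le1$ and, after scaling, any window of final generations of fixed length. If S-1 holds for all $T$ with the same constants, the estimates are uniform over $T\le e^{c_*N}$. If S-2 also holds, they are uniform over all $T$. Without S-2, a restriction to exponential horizons is necessary (Section 5).

3.2. *Proof of Theorem 3.2.* As in [4, 11], we argue by induction on time. Integrating out the last generation leaves the exponential of a nonlinear function of two empirical means. We write it as a superposition of exponentials of linear functions, to which the induction hypothesis applies. The tool is a truncated form of Bargmann's reproducing formula [1].

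On $\mathbb C^2$, write $x\cdot w=x_1w_1+x_2w_2$, let $|\cdot|$ be the Euclidean norm, and let $\Delta_R=\{|w_1|\le R,\ |w_2|\le R\}$. For $a>0$, let $\gamma_a(dw)=(a/\pi)^2e^{-a|w|^2}dw$, a probability measure on $\mathbb C^2$.

LEMMA 3.3. *If $f$ is holomorphic near $\Delta_R$ and $|x|\le R/4$, then*

$$\Big|f(x)-\int_{\Delta_R}f(w)e^{a\,x\cdot\bar w}\gamma_a(dw)\Big|\le11\,e^{-aR^2/2}\sup_{\Delta_R}|f|.$$

The lemma is proved in Appendix A.

We shall choose $M$, then $\rho$, then $N_0$, each in terms of $(K,\lambda)$ only. For $t=0$, take $\Lambda_0(\phi)=\log\eta_0(e^{\phi-\eta_0\phi})$ and $\Theta_0^N=1$. These have the required properties when $M$ is large and $\rho$ is small. Assume the theorem at time $t-1$, and fix $\boldsymbol\phi\in\mathcal B_t$.

STEP 1. *Integrating out the last generation.* Put

$$\phi=\phi_t-\eta_t\phi_t,\qquad \ell=\eta_t(e^\phi),\qquad h=\ell^{-1}Q_te^\phi-G_t .$$

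Since $\|\phi\|\le2\rho$, we have $|\ell-1|\le C\rho^2$ and $\|h-D_t\phi_t\|\le C\rho^2$. The functions $\chi_1=G_t-1$ and $\chi_2=h/\rho$ are bounded by $C$ and have mean zero under $\eta_{t-1}$. For $\theta\in\mathbb C^2$, define

$$\boldsymbol\phi[\theta]=(\phi_0,\dots,\phi_{t-2},\ \phi_{t-1}+h+\theta_1\chi_1+\theta_2\chi_2)\in\mathbb B_{t-1}.$$

By (2.3) and (2.4), its norm is at most $q\rho+C\rho^2+C|\theta|$. Let $q_1=(1+q)/2$. There is therefore $c_0=c_0(K,\lambda)>0$ such that, for small $\rho$,

$$\|\boldsymbol\phi[\theta]\|_{t-1}\le q_1\rho\qquad\text{when }|\theta|\le c_0\rho .$$

Set $\Gamma(\theta)=\Lambda_{t-1}(\boldsymbol\phi[\theta])$. Both $\Lambda_{t-1}$ and $\Theta_{t-1}^N-1$ vanish at $0$. Schwarz's lemma, applied on complex lines through $0$, gives

$$|\Gamma(\theta)|\le q_1M\rho^2,\qquad|\Theta_{t-1}^N(\boldsymbol\phi[\theta])-1|\le q_1/2\qquad(|\theta|\le c_0\rho).\tag{3.5}$$

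The factor $q_1<1$ will absorb the errors made at time $t$.

Let $\xi=(\eta^N_{t-1}\chi_1,\eta_{t-1}^N\chi_2)$ and

$$W(\theta)=\exp\Big(N\sum_{s<t}\bar\eta_s^N(\boldsymbol\phi[\theta]_s)\Big)=W(0)\,e^{N\theta\cdot\xi}.$$

Given the past, the conditional expectation of $\exp(N\bar\eta_t^N\phi_t)$ is the $N$th power of

$$\Phi_t(\eta_{t-1}^N)(e^\phi)=\ell\Big(1+\frac{\rho\xi_2}{1+\xi_1}\Big).$$

Hence

$$Z_t^N(\boldsymbol\phi)=\ell^N\,\mathbb E[W(0)H],\qquad H=\Big(1+\frac{\rho\xi_2}{1+\xi_1}\Big)^Ne^{-N\rho\xi_2}.\tag{3.6}$$

Because $|\Phi_t(\eta^N_{t-1})(e^\phi)|\le e^{2\rho}$, we always have $|H|\le e^{CN\rho}$, however small $1+\xi_1$ may be. When $|\xi|\le1/2$, we have $H=e^{NF(\xi)}$ with

$$F(x)=\log\Big(1+\frac{\rho x_2}{1+x_1}\Big)-\rho x_2 .$$

The function $F$ is holomorphic and bounded by $C\rho$ on $\{|x|<3/4\}$, and $F$ and $\nabla F$ vanish at $0$. On $\{|x|\le1/2\}$, Cauchy's estimates give $|\nabla^2F|\le C\rho$, $|\nabla F(x)|\le C\rho|x|$ and $|F(x)|\le C\rho|x|^2$.

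STEP 2. *Construction of $\Lambda_t$.* On the ball $\{|\theta|\le c_0\rho/2\}$, (3.5) and Cauchy's estimates give $|\nabla\Gamma|\le CM\rho$ and $|\nabla^2\Gamma|\le CM$. If $M\rho$ is small, the map $\theta\mapsto\nabla F(\nabla\Gamma(\theta))$ sends this ball into itself and is a contraction with constant $CM\rho$. Its fixed point gives a solution of

$$\theta^*=\nabla F(x^*),\qquad x^*=\nabla\Gamma(\theta^*),\qquad|x^*|\le CM\rho,\quad|\theta^*|\le CM\rho^2 .$$

The iterates started at $0$ are holomorphic in $\boldsymbol\phi$, are real at real $\boldsymbol\phi$, and converge uniformly. So $\theta^*$ and $x^*$ are holomorphic and are real at real $\boldsymbol\phi$. Define

$$\Lambda_t(\boldsymbol\phi)=\log\ell+F(x^*)-\theta^*\cdot x^*+\Gamma(\theta^*).\tag{3.7}$$

Then $|\Lambda_t|\le C_1\rho^2+CM^2\rho^3+q_1M\rho^2$ with $C_1$ absolute. Fix $M\ge2C_1/(1-q_1)$. For small $\rho$ we obtain $|\Lambda_t|\le M\rho^2$. From now on $M$ is absorbed into $C$.

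To find the quadratic term, replace $\boldsymbol\phi$ by $z\boldsymbol\phi$. At $z=0$ we have $\nabla\Gamma(0)=0$, so $\theta^*=x^*=0$. Thus $\theta^*$, $x^*$, $\chi_2$ and $(z\boldsymbol\phi)[\theta^*]$ are all $O(z)$. The number $x_2^*$ is the derivative of $\Lambda_{t-1}$ at a point of size $O(z)$ in a direction of size $O(z)$, so $x_2^*=O(z^2)$. Since $F(x_1,0)=0$, it follows that $\theta_1^*=O(z^2)$, and that $F(x^*)$ and $\theta^*\cdot x^*$ are $O(z^3)$. Finally,

$$(z\boldsymbol\phi)[\theta^*]=z\mathcal D_t\boldsymbol\phi+O(z^2),\qquad\log\ell=\tfrac12z^2\sigma_t^2(\phi_t)+O(z^3).$$

Together with (2.1), this proves (3.3).

STEP 3. *Linearization.* Set $R=\rho^{1/3}$ and $\beta=c_0R^2/8$. For small $\rho$ we have $R\le1/8$ and $|x^*|\le R/8$. Moreover, every $w\in\Delta_R$ satisfies $|x^*+w|\le1/2$ and $|\theta^*+\beta\bar w|\le c_0\rho/2$. Put

$$\tilde F(w)=F(x^*+w)-F(x^*)-\theta^*\cdot w,\qquad\tilde\Gamma(w)=\Gamma(\theta^*+w)-\Gamma(\theta^*)-x^*\cdot w .$$

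Both functions vanish to second order at $0$, so on $\Delta_R$

$$|\tilde F(w)|\le C\rho|w|^2,\qquad|\tilde F(w)|+|\tilde\Gamma(\beta\bar w)|\le C(\rho+\beta^2)|w|^2\le CR\beta|w|^2 .\tag{3.8}$$

Let $\tilde H=H\exp\{-NF(x^*)-N\theta^*\cdot(\xi-x^*)\}$. By (3.6) and (3.7),

$$\Theta^N_t(\boldsymbol\phi)=e^{-N\Gamma(\theta^*)}\,\mathbb E[W(\theta^*)\tilde H].$$

We compare $\tilde H$ with

$$J=\int_{\Delta_R}e^{N\tilde F(w)}e^{N\beta(\xi-x^*)\cdot\bar w}\,\gamma_{N\beta}(dw).$$

On the event $\Omega=\{|\xi|\le R/8\}$ we have $\tilde H=e^{N\tilde F(\xi-x^*)}$, and Lemma 3.3 gives

$$|\tilde H-J|\le11\exp\{N(CR^5-c_0R^4/16)\}.$$

Also, by (2.3) and the induction hypothesis,

$$\mathbb E|W(\theta^*)|=Z_{t-1}^N(\operatorname{Re}\boldsymbol\phi[\theta^*])\le\tfrac32e^{CNR^6}.$$

Outside $\Omega$ we use deterministic bounds. Each of $|\tilde H|$, $|J|$ and $|W(\theta^*)|$ is at most $e^{CNR^3}$. For $J$ this follows from $|\xi|\le C$ and $\beta R\le CR^3$, and for $W$ it follows from (2.4). Lemma 2.1, applied to the real and imaginary parts of $\chi_1$ and $\chi_2$, gives $\mathbb P(\Omega^c)\le16e^{-cNR^2}$. Since $|\Gamma(\theta^*)|\le CR^6$, we conclude that

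$$\big|\Theta_t^N(\boldsymbol\phi)-e^{-N\Gamma(\theta^*)}\mathbb E[W(\theta^*)J]\big|\le\delta_N:=17e^{N(CR^5-c_0R^4/16)}+32e^{N(CR^3-cR^2)}.\tag{3.9}$$

STEP 4. *Closing the induction.* We have $W(\theta^*)e^{N\beta\xi\cdot\bar w}=W(\theta^*+\beta\bar w)$ and $\mathbb EW(\theta)=e^{N\Gamma(\theta)}\Theta^N_{t-1}(\boldsymbol\phi[\theta])$. By Fubini's theorem,

$$e^{-N\Gamma(\theta^*)}\mathbb E[W(\theta^*)J]=\int_{\Delta_R}e^{N(\tilde F(w)+\tilde\Gamma(\beta\bar w))}\,\Theta_{t-1}^N(\boldsymbol\phi[\theta^*+\beta\bar w])\,\gamma_{N\beta}(dw).\tag{3.10}$$

Now use $|e^z-1|\le e^{|z|}-1$ and $\int e^{\epsilon a|w|^2}\gamma_a(dw)=(1-\epsilon)^{-2}$. Combining (3.5) and (3.8)–(3.10) gives

$$|\Theta_t^N(\boldsymbol\phi)-1|\le\frac{q_1}2+\frac32\big((1-CR)^{-2}-1\big)+2e^{-N\beta R^2}+\delta_N .$$

Choose $\rho=R^3$ so small that the second term is at most $(1-q_1)/4$ and both exponents in (3.9) are negative. Then choose $N_0$ so that the last two terms total at most $(1-q_1)/4$ for $N\ge N_0$. This proves (3.4) at time $t$. None of the choices depends on $t$ or $T$. □

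3.3. *Proof of Theorem 3.1.* The passage from (3.4) to tail estimates is Cramér's tilting method, as used for quasi-powers by Hwang [15] and for mod-$\phi$ convergence in [14]. We give the details to establish uniformity. Constants may now depend on $v$.

Put $\Lambda(z)=\Lambda_T(z\boldsymbol\psi)$ and $\Theta(z)=\Theta_T^N(z\boldsymbol\psi)$. By (2.4) and (3.1), these are defined for $|z|<\rho(1-q)/K$, and there $\mathbb Ee^{zS_N}=e^{N\Lambda(z)}\Theta(z)$. On the disc of half this radius, the first three derivatives of $\Lambda$ and $\log\Theta$ are bounded by $C$. Since $\Lambda'(z)=Vz+O(z^2)$ and $v\le V\le C$, the equation $\Lambda'(z_y)=y\sqrt V$ has a holomorphic solution $z_y=y/\sqrt V+O(y^2)$ for $|y|\le c$. Define $\mathcal L$ by

$$z_y\,y\sqrt V-\Lambda(z_y)=y^2/2-y^3\mathcal L(y).\tag{3.11}$$

It is holomorphic and bounded by $C$.

Take $y=x/\sqrt N\in[0,c]$. For small $c$ we have $z_y\ge0$ and $s^2:=\Lambda''(z_y)\ge v/2$. Let $\tilde{\mathbb P}$ have density proportional to $e^{z_yS_N}$ with respect to $\mathbb P$, and put $\tilde S=(S_N-x\sqrt{NV})/(s\sqrt N)$. With $\tau=iu/(s\sqrt N)$,

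$$\tilde{\mathbb E}e^{iu\tilde S}=e^{N(\Lambda(z_y+\tau)-\Lambda(z_y)-\tau\Lambda'(z_y))}\frac{\Theta(z_y+\tau)}{\Theta(z_y)}=\exp\Big\{-\frac{u^2}2+O\Big(\frac{|u|+|u|^3}{\sqrt N}\Big)\Big\}$$

for $|u|\le U:=c'\sqrt N$. If $c'$ is small, this differs from $e^{-u^2/2}$ by at most $CN^{-1/2}(|u|+|u|^3)e^{-u^2/4}$. Esseen's smoothing inequality ([13], Section XVI.3) then gives

$$\sup_r|\tilde{\mathbb P}(\tilde S>r)-\Psi(r)|\le\frac1\pi\int_{-U}^U\frac{|\tilde{\mathbb E}e^{iu\tilde S}-e^{-u^2/2}|}{|u|}\,du+\frac{24}{\pi\sqrt{2\pi}\,U}\le\frac C{\sqrt N}.\tag{3.12}$$

Let $p=z_ys\sqrt N=x(1+O(y))$. Undoing the change of measure and using (3.11),

$$\mathbb P(S_N>x\sqrt{NV})=e^{-x^2/2+Ny^3\mathcal L(y)}\,\Theta(z_y)\,\tilde{\mathbb E}[e^{-p\tilde S};\tilde S>0].$$

The function $r\mapsto e^{-pr}1_{r>0}$ has total variation at most $2$. By (3.12), the last expectation equals $m(p)+O(N^{-1/2})$, where

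$$m(p)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-pr-r^2/2}dr=e^{p^2/2}\Psi(p).$$

For $p\ge0$, the function $m(p)$ is comparable to $1/(1+p)$, and $|m'(p)|/m(p)\le C/(1+p)$. Thus $m(p)=m(x)(1+O(y))$. Since $\Theta(z_y)=1+O(y)$, we obtain

$$\mathbb P(S_N>x\sqrt{NV})=\Psi(x)\,e^{Ny^3\mathcal L(y)}\Big(1+O\Big(\frac{1+x}{\sqrt N}\Big)\Big).$$

For small $c$ and large $N_0$ the error term is at most $1/2$ in absolute value, and (3.2) follows. □

## 4. Extension to unbounded functions.

4.1. *The criterion.* In this section $T$ is fixed and only A-0 is assumed. Let $K$ bound $G_1,\dots,G_T$. Constants may depend on the model, on $T$ and on the test functions. We suppose that

$$b_N\ \text{ and }\ \sqrt N/b_N\ \text{ are positive, nondecreasing and tend to infinity},\tag{4.1}$$

and write $B_N=b_N\sqrt N$ and $r_N=b_N/\sqrt N$. Then $B_N<B_{N+1}\le2B_N$ and $B_Nr_N=b_N^2$.

By the Cauchy–Schwarz inequality, $\eta_{t-1}(|Q_tf|^2)\le K\eta_t(|f|^2)$. Hence $\mathbf V_T$ in (2.2) is defined for $\psi_t\in L^2(\eta_t)$ and depends continuously on these functions.

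Consider a branching process started from one individual with law $\eta_0$. An individual of generation $t-1$ located at $x$ has, independently of the others, children at the points of a Poisson process with intensity $Q_t(x,\cdot)$. Let $\zeta_t(f)$ be the sum of $f$ over the positions of generation $t$.

THEOREM 4.1. *Assume A-0 and (4.1), and let $\psi_t\in L^2(\eta_t)$ for $0\le t\le T$. Then $\mathbf M_N^T$ satisfies the MDP with speed $b_N^2$ and good rate function $\mathbf I_T$ if and only if*

$$\lim_{N\to\infty}b_N^{-2}\log\big(N\,\mathbb P(\zeta_t(|\psi_t|)>B_N)\big)=-\infty\tag{4.2}$$

*for every $t\le T$.*

REMARK 4.1. For $T=0$ this is the known criterion for independent variables, due to Ledoux [17] and Eichelsbacher and Löwe [12]. The truncation and rescaling arguments below are adapted from that setting.

COROLLARY 4.2. *Let $b_N=N^\alpha$ with $0<\alpha<1/2$. Each of the following conditions implies (4.2).*

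1. *$\eta_t(\exp(\theta|\psi_t|^{4\alpha/(1-2\alpha)}))<\infty$ for some $\theta>0$.*
2. *$t\ge1$, and there is a measure $\varpi$ with $L_t(x,\cdot)\le\varpi$ for all $x$ and $\varpi(\exp(\theta|\psi_t|^{4\alpha/(1+2\alpha)}))<\infty$ for all $\theta>0$.*

The second condition recovers part 2 of Theorem 4.1 in [11]. The first needs no domination of the kernels.

4.2. *A coupling with independent trees.* The link between multinomial sampling and Poisson branching is classical; see Karlin and McGregor [16]. We use a version that is monotone in a parameter.

Give each individual of generation $t-1$ located at $x$ infinitely many children. Their positions $x'$ and labels $l>0$ form a Poisson process with intensity $Q_t(x,dx')\,dl$. For $\mathbf u=(u_1,\dots,u_T)$, let $\mathcal T(\mathbf u)$ be the tree obtained by deleting, for each $t$, the individuals of generation $t$ with label above $u_t$, together with their descendants. Let $\zeta_t(f,\mathbf u)$ be the sum of $f$ over its generation $t$. A scalar $u$ stands for $(u,\dots,u)$, so $\zeta_t(f)=\zeta_t(f,1)$. For $f\ge0$, the variable $\zeta_t(f,\mathbf u)$ is nondecreasing in $\mathbf u$ and has mean $u_1\cdots u_t\,\eta_tf$. Let $\nu$ be the total number of individuals in generations $0,\dots,T$ of $\mathcal T(2)$.

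LEMMA 4.3. (i) *All exponential moments of $\nu$ are finite, and $\mathbb E[\zeta_T(f,2)^2e^\nu]\le C\eta_T(f^2)$ for $f\ge0$, with $C$ independent of $f$.*

(ii) *For $\psi\in L^2(\eta_T)$ and $y,k>0$, let*

$$\mathcal A_\psi(y,k)=\{\zeta_T(\psi^+,1/2)>y,\ \zeta_T(\psi^-,2)=0,\ \nu\le k\}.$$

*Then $\mathbb P(\zeta_T(\psi^+,2)>y)\le e^{Ck}\,\mathbb P(\mathcal A_\psi(y,k))+Cy^{-2}e^{-k}$.*

The lemma is proved in Appendix B.

Take $N$ independent labelled trees and keep their roots. Having kept $N$ individuals of generation $t-1$, keep the $N$ with smallest labels among all their children, and let $U_t$ be the largest of these labels. Given the earlier generations, the children of the kept individuals form a Poisson process whose intensity is a product measure. The kept positions, ordered by label, are therefore conditionally independent with law $\Phi_t(\eta^N_{t-1})$. We have thus realized the particle filter as the union of the $N$ trees $\mathcal T^i(U_1,\dots,U_T)$.

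Write

$$\Sigma_t(f,\mathbf u)=\sum_{i=1}^N\big(\zeta^i_t(f,\mathbf u)-\mathbb E\zeta_t(f,\mathbf u)\big).$$

Fix $A\ge1$, and let $\epsilon=Ar_N$ and $\epsilon_t=3^t\epsilon$. Let $\mathbf u^{t,\pm}$ have coordinates $1\mp\epsilon_s$ for $s<t$, coordinate $1\pm\epsilon_t$ at $t$, and $1$ afterwards. Since $\sum_{1\le s<t}3^s\le3^t/2$, for large $N$ the product of the coordinates is at least $1+\epsilon$ for $\mathbf u^{t,+}$ and at most $1-\epsilon$ for $\mathbf u^{t,-}$. Define

$$\mathcal E=\big\{|\Sigma_t(1,\mathbf u^{t,\pm})|<AB_N\text{ for }1\le t\le T\text{ and both signs}\big\}.$$

By Lemma 4.3(i) and Bernstein's inequality, for large $N$,

$$\mathbb P(\mathcal E^c)\le4Te^{-cA^2b_N^2}.\tag{4.3}$$

On $\mathcal E$ we have $|U_t-1|\le\epsilon_t$ for all $t$. Indeed, suppose this holds before time $t$, and note that $AB_N=N\epsilon$. The number of children of kept individuals with label at most $1+\epsilon_t$ is at least $\sum_i\zeta_t^i(1,\mathbf u^{t,+})>N$. The number with label at most $1-\epsilon_t$ is at most $\sum_i\zeta_t^i(1,\mathbf u^{t,-})<N$.

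Put $u_\pm=1\pm\epsilon_T$. By monotonicity, on $\mathcal E$ and for integrable $f\ge0$,

$$\frac{\Sigma_T(f,u_-)}{B_N}-CA\,\eta_Tf\ \le\ M_N^T(f)\ \le\ \frac{\Sigma_T(f,u_+)}{B_N}+CA\,\eta_Tf .\tag{4.4}$$

The constants in (4.3) and (4.4) depend neither on $A$ nor on $f$.

4.3. *Proof of Theorem 4.1.* When estimating a single coordinate $M_N^t(\psi_t)$, we may take $t=T$, and we write $\psi=\psi_T$.

STEP 1. *A truncated exponential moment.* Assume (4.2), and let $\zeta^*=\zeta_T(|\psi|,2)$. Apply Lemma 4.3(ii) to $|\psi|$, with $y=B_N$ and with $k$ an arbitrarily large multiple of $b_N^2$. This shows that (4.2) also holds for $\zeta^*$.

For $1/r_N\le y\le B_N$, let $n\le N$ be the largest integer with $B_n\le y$. Then $n\to\infty$ with $N$, uniformly in $y$. Since $y\le2B_n$,

$$y^2\,\mathbb P(\zeta^*>y)\le4b_n^2\,n\,\mathbb P(\zeta^*>B_n),\qquad b_n^2=B_nr_n\ge yr_N/2 .$$

So there are numbers $\omega_N\to\infty$ such that $y^2\mathbb P(\zeta^*>y)\le4e^{-\omega_Nr_Ny}$ throughout this range. With $\tau=Ar_N$, integration by parts gives

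$$\mathbb E\big[(\zeta^*\wedge B_N)^2e^{\tau(\zeta^*\wedge B_N)};\ \zeta^*>1/r_N\big]\le4e^{A-\omega_N}+4(2+A)\int_1^\infty e^{(A-\omega_N)s}ds\longrightarrow0.\tag{4.5}$$

STEP 2. *Sufficiency.* Let $f_j$ be either of the functions $\psi^\pm1_{|\psi|>j}$. We claim that, for every $\delta>0$,

$$\lim_{j\to\infty}\limsup_{N\to\infty}b_N^{-2}\log\mathbb P(|M_N^T(f_j)|>\delta)=-\infty.\tag{4.6}$$

By Lemma 4.3(i), $s_j^2:=\mathbb E\zeta_T(f_j,2)^2\to0$. Let $\zeta=\zeta_T(f_j,u_\pm)$, so that $\zeta\le\zeta_T(f_j,2)\le\zeta^*$ for large $N$. For $x\ge0$ we have $e^x\le1+x+x^2e^x/2$ and $e^{-x}\le1-x+x^2/2$. Using (4.5), we get

$$\log\mathbb Ee^{\tau(\zeta\wedge B_N-\mathbb E\zeta)}\le\tfrac12\tau^2(e^As_j^2+o(1)),\qquad\log\mathbb Ee^{-\tau(\zeta-\mathbb E\zeta)}\le\tfrac12\tau^2s_j^2 .$$

Chernoff's bound now yields

$$\mathbb P\big(|\Sigma_T(f_j,u_\pm)|>\delta B_N/2\big)\le N\mathbb P(\zeta^*>B_N)+2\exp\big\{-\tfrac12b_N^2\big(A\delta-A^2e^As_j^2-o(1)\big)\big\}.$$

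For fixed $A$ and large $j$, we have $CA\,\eta_Tf_j\le\delta/2$. By (4.3) and (4.4), the iterated upper limit in (4.6) is at most $-\min(cA^2,A\delta/2)$. Letting $A\to\infty$ proves (4.6).

Let $\mathbf M_{N,j}$ be the vector built from the bounded functions $\psi_t1_{|\psi_t|\le j}$. By Remark 3.1, it satisfies the MDP with rate function

$$\mathbf I^j(x)=\inf\{|w|^2/2:(\mathbf V^j)^{1/2}w=x\},$$

where its covariance matrix $\mathbf V^j$ tends to $\mathbf V_T$. The square roots converge as well. By compactness of bounded sets of vectors $w$, it follows that

$$\limsup_j\inf_{\mathsf O}\mathbf I^j\le\inf_{\mathsf O}\mathbf I_T\quad(\mathsf O\text{ open}),\qquad\liminf_j\inf_{\mathsf F}\mathbf I^j\ge\inf_{\mathsf F}\mathbf I_T\quad(\mathsf F\text{ closed}).$$

By (4.6), applied to each coordinate, the $\mathbf M_{N,j}$ are exponentially good approximations of $\mathbf M_N^T$. The first inequality, applied to small balls, gives the MDP lower bound. The second, applied to closed $\delta$-neighbourhoods of a closed set, gives the upper bound as $\delta\to0$, because $\mathbf I_T$ has compact level sets.

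STEP 3. *One exceptional tree.* Conversely, assume the MDP. By (2.2), there is $c>0$ such that for all $w>0$,

$$\limsup_{N\to\infty}b_N^{-2}\log\mathbb P(|M_N^T(\psi)|\ge w)\le-cw^2 .\tag{4.7}$$

Take $A=1$, fix $w$, and let $k=c'w^2b_N^2$, with $c'>0$ to be chosen. Let $\mathcal A_i$ be the event $\mathcal A_\psi(wB_N,k)$ for the $i$th tree, and let $p_N$ be its probability. By Markov's inequality and Lemma 4.3(i), $Np_N\to0$.

Let $\mathcal G_i$ be the event that no $\mathcal A_{i'}$ with $i'\ne i$ occurs, and that the trees other than $i$ contribute in total at most $B_N/2$, in absolute value, to each of

$$\Sigma_t(1,\mathbf u^{t,\pm})\quad(1\le t\le T),\qquad\Sigma_T(\psi^+,u_-),\qquad\Sigma_T(\psi^-,u_+).$$

These contributions have variance $O(N)=o(B_N^2)$, so $\mathbb P(\mathcal G_i)\to1$. The event $\mathcal G_i$ is independent of $\mathcal A_i$, and the events $\mathcal A_i\cap\mathcal G_i$ are disjoint.

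On $\mathcal A_i\cap\mathcal G_i$, the $i$th tree contributes at most $k+2^T=o(B_N)$ in absolute value to each $\Sigma_t(1,\mathbf u^{t,\pm})$. So $\mathcal E$ occurs when $N$ is large. Applying (4.4) to $\psi^+$ and $\psi^-$ gives $M_N^T(\psi)\ge w-C_0$, with $C_0$ independent of $w$. For $w\ge2C_0$ and large $N$, we deduce that $Np_N\le2\mathbb P(M_N^T(\psi)\ge w/2)$. Lemma 4.3(ii) then gives

$$N\,\mathbb P(\zeta_T(\psi^+,2)>wB_N)\le2e^{Ck}\,\mathbb P(M_N^T(\psi)\ge w/2)+Ce^{-k}.$$

Choose $c'$ with $Cc'\le c/8$, use (4.7), and repeat the argument for $-\psi$. We obtain $c''>0$ such that, for each sufficiently large $w$ and all large $n$,

$$n\,\mathbb P(\zeta_T(|\psi|)>wB_n)\le\exp(-c''w^2b_n^2).\tag{4.8}$$

STEP 4. *Necessity.* Fix such a $w\ge1$, and let $n$ be the largest integer with $wB_n\le B_N$. Then $n\le N$, $n\to\infty$ with $N$, and $B_N\le2wB_n$. By (4.1), $N/n\le4w^2$ and $b_n^2=B_nr_n\ge b_N^2/(2w)$. Hence (4.8) gives, for large $N$,

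$$N\,\mathbb P(\zeta_T(|\psi|)>B_N)\le4w^2\exp(-c''w\,b_N^2/2).$$

Since $w$ is arbitrarily large, (4.2) follows. □

PROOF OF COROLLARY 4.2. Let $p=4\alpha/(1+2\alpha)<1$, so that $B_N^p=b_N^2$. It suffices to show that $y^{-p}\log\mathbb P(\zeta_t(|\psi_t|)>y)\to-\infty$ as $y\to\infty$.

In the first case, for every $\delta>0$,

$$\mathbb P(\zeta_t(|\psi_t|)>y)\le\mathbb P(\nu>\delta y^p)+\eta_t(|\psi_t|>y^{1-p}/\delta).$$

The first term decays faster than any exponential in $y^p$. Since $p/(1-p)=4\alpha/(1-2\alpha)$, the second is at most $C\exp(-\theta\delta^{-p/(1-p)}y^p)$. Let $\delta\to0$.

In the second case, $\zeta_t(|\psi_t|)^p\le\zeta_t(|\psi_t|^p)$. The exponential formula for Poisson processes gives, for every $\theta>0$,

$$\mathbb Ee^{\theta\zeta_t(|\psi_t|^p)}\le\mathbb E\exp\big(\nu\,\varpi(e^{\theta|\psi_t|^p})/\kappa_t\big)<\infty,$$

and Markov's inequality concludes the proof. □

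## 5. Examples.

We check S-1 by the usual factorization [6]. The Markov kernel $P_{s,t}(x,\cdot)=Q_{s,t}(x,\cdot)/Q_{s,t}1(x)$ is the product, over $s<u\le t$, of the Markov kernels

$$P_u(x,dx')=Q_u(x,dx')\,Q_{u,t}1(x')/Q_{u-1,t}1(x).$$

Moreover,

$$D_{s,t}f(x)=Q_{s,t}1(x)\int\big(P_{s,t}f(x)-P_{s,t}f(x')\big)\,Q_{s,t}1(x')\,\eta_s(dx').\tag{5.1}$$

*A mixing signal.*

PROPOSITION 5.1. *Assume A-0, and suppose that $a_t(x,\cdot)\ge\delta\,a_t(x',\cdot)$ for some $\delta\in(0,1)$ and all $t,x,x'$. Then S-1 and S-2 hold for every $T$, with $K=2/\delta$ and $\lambda=1-\delta^2$. In particular, the constants in (3.2) depend neither on $T$ nor on the observations.*

PROOF. We have $Q_{s,t}1(x)\ge\delta Q_{s,t}1(x')$ and $\eta_s(Q_{s,t}1)=1$, so $\delta\le Q_{s,t}1\le1/\delta$. Also $P_u(x,\cdot)\ge\delta^2P_u(x',\cdot)$, which gives $|P_{s,t}f(x)-P_{s,t}f(x')|\le2\lambda^{t-s}\|f\|$. Apply (5.1). □

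*An autoregressive signal.* Let

$$X_t=\varrho X_{t-1}+e_t,\qquad Y_t=X_t+e_t',\tag{5.2}$$

where $X_0$ and all the noise variables are independent, and $X_0$ and the $e_t$ are standard normal. For $\varrho\ne0$, the mixing condition fails.

PROPOSITION 5.2. *Suppose that the $e'_t$ are standard normal, $0<|\varrho|<2$ and $\sup_t|y_t|<\infty$. Then S-1 holds with constants independent of $T$.*

PROOF. Gaussian integration shows that $Q_{u,t}1(x)$ is proportional to $\exp(-p_ux^2/2+l_ux)$, where $p_t=l_t=0$ and

$$p_{u-1}=\varrho^2\,\frac{1+p_u}{2+p_u},\qquad l_{u-1}=\varrho\,\frac{y_u+l_u}{2+p_u}.$$

Let $\lambda=|\varrho|/2$. For $u<t$ we have $\varrho^2/2\le p_u\le\varrho^2$, and the $l_u$ are uniformly bounded. The filter $\eta_s$ is Gaussian with variance at most $1$, and its mean satisfies $|m_s|\le\lambda|m_{s-1}|+|y_s|$. The normalization $\eta_s(Q_{s,t}1)=1$ and Jensen's inequality therefore give $Q_{s,t}1(x)\le Ce^{-cx^2}$, uniformly in $s<t$.

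The kernel $P_u(x,\cdot)$ is Gaussian with mean $(\varrho x+y_u+l_u)/(2+p_u)$ and variance $1/(2+p_u)$. So $P_{s,t}(x,\cdot)$ is Gaussian, its variance is at least $1/2$ and does not depend on $x$, and its mean is affine in $x$ with slope at most $\lambda^{t-s}$ in absolute value. Thus $|P_{s,t}f(x)-P_{s,t}f(x')|\le C\lambda^{t-s}|x-x'|\,\|f\|$, and (5.1) concludes the proof. □

*A threshold created by resampling.* Keep the model (5.2), now with heavy-tailed observation noise.

PROPOSITION 5.3. *Suppose that $\varrho>0$ and that the $e_t'$ are standard Cauchy. Let $T\ge1$, $\psi(x)=x$ and $b_N=N^\alpha$ with $0<\alpha<1/2$. For any observations, $M_N^T(\psi)$ satisfies the MDP with rate function $x^2/(2\mathcal V_T(0,\dots,0,\psi))$ if and only if $\alpha\le1/4$.*

PROOF. The likelihood is positive and bounded. Hence A-0 holds and $\eta_T$ is dominated by a multiple of a Gaussian law. If $\alpha\le1/4$, then $4\alpha/(1-2\alpha)\le2$, and the first part of Corollary 4.2 applies.

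For the converse, let $s$ be large and put $J_t=[\varrho^ts,\varrho^ts+1]$. For $x\in J_{t-1}$ we have $cs^{-2}\le Q_t(x,J_t)\le K$. Consider the event that some line of descent passes through $J_0,\dots,J_{T-1}$ and that its last member has at least $k$ children in $J_T$. Its probability is at least $e^{-Cs^2}(cs^{-2})^k/k!$. Taking $s=y^{1/3}$ and $k=\lceil2\varrho^{-T}y^{2/3}\rceil$, we find for large $y$ that

$$\log\mathbb P(\zeta_T(|\psi|)>y)\ge-Cy^{2/3}\log y .$$

If $\alpha>1/4$, then $B_N^{2/3}\log B_N=o(b_N^2)$, so (4.2) fails. □

REMARK 5.1. In this example, independent samples from $\eta_T$ satisfy the MDP at every speed. In particular, the boundedness assumption in Theorem 3.1 cannot be replaced by the finiteness of exponential moments under the filter.

*A two-state model.* On $\{0,1\}$, take $a_t(0,0)=1$, $a_t(1,0)=a_t(1,1)=1/2$, $g_t(0,y_t)=1/4$, $g_t(1,y_t)=1$ and $\eta_0=(1/3,2/3)$. Then $\eta_t=\eta_0$ and $D_{s,t}f=2^{s-t}(f-\eta_0f)$. So S-1 holds for all $T$ with $K=2$ and $\lambda=1/2$.

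At each step, all particles move to $0$ with conditional probability at least $5^{-N}$, and they then stay there. For $T=6^N$ we therefore have $\eta_T^N=\delta_0$ with probability tending to one, and even the law of large numbers fails. Under S-1 alone, the horizon $e^{c_*N}$ in Theorem 3.1 is thus optimal up to the value of $c_*$.

## APPENDIX A

PROOF OF LEMMA 3.3. Write $f(w)=\sum_{j,k}f_{jk}w_1^jw_2^k$, where $|f_{jk}|\le R^{-j-k}\sup_{\Delta_R}|f|$. Expand the exponential and integrate in polar coordinates. The integral in the lemma equals

$$\sum_{j,k}f_{jk}\,x_1^jx_2^k\,p_jp_k,\qquad p_k=\frac1{k!}\int_0^{aR^2}u^ke^{-u}du .$$

We have

$$0\le1-p_k\le\frac{e^{-aR^2/2}}{k!}\int_0^\infty u^ke^{-u/2}du=2^{k+1}e^{-aR^2/2},$$

and $1-p_jp_k\le(1-p_j)+(1-p_k)$. The lemma follows from $\sum_{j,k}4^{-j-k}(2^{j+1}+2^{k+1})=32/3$. □

## APPENDIX B

PROOF OF LEMMA 4.3. (i) Let $\nu_t$ count the individuals of $\mathcal T(2)$ in generations $0,\dots,t$. Given the earlier generations, generation $t$ is a Poisson process whose intensity $m$ satisfies $m(f)=2\zeta_{t-1}(Q_tf,2)$ and $m(1)\le2K\nu_{t-1}$. For $\theta>0$, put $\theta'=\theta+2K(e^\theta-1)$. The exponential and Mecke formulas give, for $f\ge0$,

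$$\mathbb Ee^{\theta\nu_t}\le\mathbb Ee^{\theta'\nu_{t-1}},\qquad\mathbb E[\zeta_t(f,2)e^{\theta\nu_t}]\le2e^\theta\,\mathbb E[\zeta_{t-1}(Q_tf,2)e^{\theta'\nu_{t-1}}].$$

By induction, $\mathbb Ee^{\theta\nu}<\infty$ and $\mathbb E[\zeta_T(f,2)e^{\theta\nu}]\le C_\theta\,\eta_Tf$ for all $\theta>0$. Finally, $\zeta_T(f,2)^2e^\nu\le\zeta_T(f^2,2)e^{2\nu}$ by the Cauchy–Schwarz inequality.

(ii) By (i) and Markov's inequality, $\mathbb P(\zeta_T(\psi^+,2)>y,\ \nu>k)\le Cy^{-2}e^{-k}$. If $T=0$, the event $\{\zeta_T(\psi^+,2)>y,\ \nu\le k\}$ is $\mathcal A_\psi(y,k)$ itself.

For $T\ge1$, let $\mathcal T'$ be obtained from $\mathcal T(2)$ by removing the individuals of generation $T$ at which $\psi<0$ and erasing all labels. Then

$$\{\zeta_T(\psi^+,2)>y,\ \nu\le k\}\subset\{\zeta_T(\psi^+,2)>y,\ |\mathcal T'|\le k\},$$

and the event on the right is determined by $\mathcal T'$. Given $\mathcal T'$, its labels are independent and uniform on $(0,2)$. The number of removed individuals is an independent Poisson variable with mean at most $2K|\mathcal T'|$. On the event on the right, therefore, with conditional probability at least $4^{-k}e^{-2Kk}$, all labels are at most $1/2$ and no individual was removed. In that case $\mathcal A_\psi(y,k)$ occurs. □
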